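\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newcommand{\topic}[1]{\par\medskip\noindent\textit{#1}\ }
\newcommand{\sub}[1]{\par\medskip\refstepcounter{equation}\noindent\textit{(\theequation)\ #1}\ }
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\gr}{\mathrm{gr}}

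\begin{document}
\title{\textbf{The quantum GIT theorem from linear Hamiltonians}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Pomerleano and Teleman identify the quantum cohomology of the anticanonical reduction of a compact monotone
Hamiltonian $G$-manifold $X$ with the restriction of $QH^*_G(X)$ to the unit section of the Toda space.
We prove their theorem using the linear Hamiltonians $\langle\mu|t\rangle$ in place of $K\|\mu\|^2$.
These filter equivariant quantum cohomology, and the filtration is piecewise linear in $t$. The additive
computation then reduces to finite-dimensional topology. The $G$-monotonicity hypothesis is not needed.
\end{abstract}

\section*{Main Results}

\topic{The theorem.}
Let a compact connected Lie group $G$ act on a compact monotone symplectic manifold $X$, with the moment map $\mu$
of the anticanonical linearization. The main theorem of \cite{pt}, conjectured by Teleman \cite{tel}, states that
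\begin{equation}\label{formal}
QH^*(X/\!/G)\cong QH^*_G(X)\otimes_{H_*^G(\Omega G)}H^*(BG),
\end{equation}
and that the higher Tor groups vanish. The isomorphism is one of algebras if $G$ acts freely on $\mu^{-1}(0)$.
If the stabilizers are only finite, it is additive, with orbifold cohomology on the left. We give a new proof.

\topic{Method.}
Let $T\subset G$ be a maximal torus, with Weyl group $W$. There are three steps.
\begin{enumerate}\itemsep0ex
\item The right side of \eqref{formal} is the space of sign-coinvariants of the affine Weyl group on $QH^*_T(X)$.
This is a few lines of algebra, after which the loop group is not needed.
\item Each $t\in\frt$ gives an action filtration on $QH_T^*(X)$, whose graded pieces are the equivariant
cohomology of the fixed locus of $\exp t$. The level of a class $m$ is
$\min_p\big(n_p(m)+\langle\mu(p)|t\rangle\big)$, where $p$ runs over the components of $X^T$ and the $n_p(m)$ are integers.
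\item This formula defines a constructible sheaf on $T\times\bR$. Its Morse theory computes the coinvariants,
with one contribution for each twisted sector of $X/\!/G$.
\end{enumerate}
Once the dimensions agree, the multiplicative statement only requires a surjective ring map. The Lagrangian
$\mu^{-1}(0)$ supplies one.

\topic{What is avoided.}
The only earlier proof known to us is the one outlined in \cite{pt}, whose Floer details are deferred to a sequel.
It follows the Floer complex of $K\|\mu\|^2$, which may be degenerate, to the limit $K\to\infty$. That calls for
action truncations, an index estimate at unstable critical sets, the normal form near $\mu^{-1}(0)$, the
symplectic cohomology of $T^*G$ and a chain-level $LG$-action. For orbifolds it also uses twisted correspondences and
$K$-theoretic Kirwan surjectivity. None of these appears here. Our Hamiltonians are always Morse--Bott, and their
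spectral sequences collapse by a count of ranks. The index estimate was the reason for assuming
$G$-monotonicity in \cite{pt}; we drop that assumption, as its authors expected one could.

\topic{Prior work.}
From \cite{pt} we keep three ideas: viewing the Floer cohomologies of the elements of $G$ as a family, obtaining the
product from the moment correspondence \cite{ww,f,xiao,lll}, and the Cohen--Macaulay argument for strictness.
The action of $H_*^G(\Omega G)$ was constructed by Gonz\'alez, Mak and Pomerleano \cite{gmp}; we rederive it from
Seidel classes. Step~1 is an affine version of classical abelianization \cite{br,mar}.
Ritter and \v{Z}ivanovi\'c \cite{rz} use multiples of a moment map to filter the equivariant quantum cohomology of
non-compact manifolds. Recording an action filtration in a sheaf with one extra real variable is Tamarkin's
idea \cite{tam}. Lemma~\ref{local} is a homological relative of the Tolman--Weitsman description of the kernel of the
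Kirwan map \cite{tw}, and Lemma~\ref{unit} is an equivariant case of a known property of Seidel classes \cite{hl,cc}.

\topic{Floer techniques.}
We quote, and do not reprove, the foundations of monotone Floer theory. These are Hamiltonian Floer cohomology with its
continuation maps, quantum module structure and Seidel operators \cite{pss,sei}, and Lagrangian Floer cohomology with its
module structure and orientations \cite{bc,fooo}. They are used in Morse--Bott form \cite{poz,fr,schm} and in families
over a closed manifold \cite{hut,ss,lj,gmp}. The statements are recalled where needed. Almost complex structures are
generic in the family, so no equivariant transversality or virtual class is involved.

\section{Background and Statements}\label{back}

\sub{Notation.}
Cohomology has complex coefficients. Let $r=\dim T$ and $\Lambda=\ker(\exp:\frt\to T)$. The group
$\tW=\Lambda\rtimes W$ acts affinely on $\frt$, with orientation character $\sgn$. Put $R=H^*(BT)$, so that
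$R^W=H^*(BG)$, and let $\Bbbk$ be the fraction field of $R$. The sum of the positive roots is $2\rho$ and their
product is $\Delta\in R$. We write $\mu^t=\langle\mu|t\rangle$ and $Y=X/\!/G$. The letter $p$ always denotes a
component of a $T$-fixed locus. The standing assumption is
\begin{equation}\label{mono}
[\omega-\mu]=c_1^G(TX)\in H^2_G(X;\bR).
\end{equation}
With $\deg q=2$, set
\[
M=QH_T^*(X)=H^*_T(X)[q^{\pm}],\qquad M_G=QH^*_G(X)=M^W,
\]
so that $M=R\otimes_{R^W}M_G$. Equivariant invariants of a subgroup $\Gamma\subset G$ are defined by counting
fiberwise curves over $B=E/\Gamma$, where $E$ is a closed, highly connected manifold with a free $G$-action, and
then letting the connectivity grow.

\sub{Classical facts.}\label{classical}
For a compact Hamiltonian $T$-manifold $F$ we use the following \cite{ab,k,tw}.
\begin{enumerate}[label=(\alph*)]\itemsep0ex
\item $H_T^*(F)$ is free over $R$, surjects onto $H^*(F)$ and injects into $H^*_T(F^T)$.
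For $\zeta\in\frt_\bC$, let $F^\zeta$ be the locus fixed by its real and imaginary parts. Restriction to $F^\zeta$
is an isomorphism after localizing $R$ at $\zeta$.
\item For $\xi\in\frt$ and $c\in\bR$, the $R$-module $H^*_T(F,\{\mu^\xi\le c\})$ is free. It maps isomorphically
onto the ideal of classes in $H^*_T(F)$ which vanish on every $p$ with $\mu^\xi(p)\le c$.
(This is the equivariant perfection of $\mu^\xi$, together with (a) for its critical manifolds.)
\end{enumerate}
We also use Kirwan's theorems that $H^*_G(X)$ is free over $R^W$ and surjects onto $H^*_G(\mu^{-1}(0))$.

\sub{Seidel classes.}\label{seidel}
A loop $\gamma$ in the centralizer of a torus $\Gamma\subset G$ defines an $X$-bundle over $S^2$ with a $\Gamma$-action.
Count its holomorphic sections $\sigma$, with complex orientations and weights $q^{\langle[\omega-\mu],\sigma\rangle}$.
This gives a class $S_\gamma\in QH_\Gamma^*(X)$, which has \emph{degree zero} by \eqref{mono}. It is multiplicative in
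$\gamma$, equals $1$ if $\gamma$ is contractible in the centralizer, and is compatible with conjugation and with
restriction to subtori \cite{sei,lj,gmp}. We put
\begin{equation}\label{sign}
s_\lambda=(-1)^{\langle2\rho|\lambda\rangle}S_\lambda\in M\qquad(\lambda\in\Lambda),
\end{equation}
and extend the $W$-action on $M$ to $\tW$ by letting $\lambda$ act as multiplication by $s_\lambda$.

\begin{maintheorem}\label{main}
Let $G$ be compact and connected, and let $X$ be a compact Hamiltonian $G$-manifold satisfying \eqref{mono}.
\begin{enumerate}[label=(\roman*)]\itemsep0ex
\item The classes $s_\lambda$ make $QH^*_G(X)$ an algebra over the Pontryagin ring $H_*^G(\Omega G)$.
\item If $G$ acts freely on $\mu^{-1}(0)$, the equivariant Floer cohomology of the correspondence
$\mu^{-1}(0)\subset X\times Y^-$ is a $QH^*_G(X)$--$QH^*(Y)$ bimodule.
\item In that case, the bimodule induces an isomorphism of algebras \eqref{formal}, and the tensor product is strict.
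\item If $G$ acts locally freely on $\mu^{-1}(0)$, the tensor product is still strict. As a graded
$\bC[q^\pm]$-module, it is isomorphic to $H^*(IY)[q^\pm]$, where
\[
IY=\coprod\nolimits_{[g]\in T/W}\big(X^g\cap\mu^{-1}(0)\big)/Z(g)
\]
is the inertia orbifold and $Z(g)$ is the centralizer of $g$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
This is \cite[Theorem~1]{pt} without $G$-monotonicity. Part~(ii) is quoted there from \cite{ww,f}, whose setting
is a smooth quotient, and we have written that hypothesis out. The factor in \eqref{sign} is a character of $\pi_1G$,
trivial for tori and for simply connected groups. It fixes an orientation convention which \cite{pt} leaves
unspecified; Remark~\ref{needsign} shows that it cannot be left out. The age shifts of orbifold cohomology can be
inserted in (iv) after adjoining roots of $q$.
\end{remark}

\sub{Contents of the paper.}
Section~\ref{loops} proves (i) and carries out Steps~1 and~2. Section~\ref{proof} proves (iv), then (ii) and (iii).

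\section{Loop group actions and filtrations}\label{loops}

\sub{The Pontryagin ring.}\label{pontr}
Let $A=H_*^T(\Omega G)$ and $A_G=H_*^G(\Omega G)$. Then $A_G=A^W$ and $A=R\otimes_{R^W}A_G$. Localization embeds $A$ as a
subalgebra of the group algebra $\Bbbk[\Lambda]$, sending the fixed loop $\lambda$ to the monomial $z^\lambda$. The group
$\tW$ acts on $\Bbbk[\Lambda]$, with $\lambda$ acting as multiplication by $z^\lambda$. For a root $\alpha$ with reflection
$\tau_\alpha\in W$, and $k\in\bZ$, the affine reflection $\tau=(k\alpha^\vee)\tau_\alpha$ has the divided difference
\[
\partial_\tau=\alpha^{-1}(1-\tau).
\]
The Bott--Samelson description of the Schubert basis says that
\emph{$A$ is the smallest subspace of $\Bbbk[\Lambda]$ containing $R[\Lambda]$ and stable under all $\partial_\tau$}
\cite[Ch.~XI]{ku}, \cite[\S2]{gmp}.
Push-forward to a point is the $\tW$-equivariant map $\varepsilon:A\to R$, $z^\lambda\mapsto1$.
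The ideal of the unit section is $\fra=\ker(\varepsilon:A_G\to R^W)$.

\begin{proof}[Proof of Theorem~\ref{main}.i]
Sending $z^\lambda$ to $s_\lambda$ defines a $\tW$-equivariant algebra map $\Bbbk[\Lambda]\to M\otimes_R\Bbbk$.
We show that it takes $A$ into $M$; the $W$-invariants then give $A_G\to M_G$. By \S\ref{pontr}, it suffices that
each $\tau=(k\alpha^\vee)\tau_\alpha$ act trivially on $M/\alpha M$. This quotient is $QH^*_\Gamma(X)$, where $\Gamma$ is the
identity component of $\ker\alpha$. The centralizer of $\Gamma$ is connected and contains the image of the root
$\mathrm{SU}(2)$. Hence $\tau_\alpha$ acts trivially, and the loop $\alpha^\vee$ is contractible in the centralizer.
As $\langle2\rho|\alpha^\vee\rangle$ is even, $s_{\alpha^\vee}$ restricts to $1$.
\end{proof}

Since $M$ is torsion-free, such an action is determined by the images of the $z^\lambda$. Ours is therefore the
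usual one, normalized by \eqref{sign}. For a $\tW$-module $N$, let $N_\sgn$ be its largest quotient on which $\tW$ acts by $\sgn$.

\begin{lemma}\label{abel}
Multiplication by $\Delta$ induces an isomorphism $M_G/\fra M_G\to M_\sgn$.
\end{lemma}
\begin{proof}
We have $M=A\otimes_{A_G}M_G$, with $\tW$ acting $A_G$-linearly on the first factor. So it is enough to show that
$A_\sgn\cong A_G/\fra$, with generator $\Delta$. An element $\partial_\tau x$ is fixed by $\tau$, so it vanishes in $A_\sgn$.
By \S\ref{pontr}, $R[\Lambda]$ surjects onto $A_\sgn$, and hence so does $R_\sgn=R^W\Delta$. The map $\varepsilon$ gives an inverse.
\end{proof}

\sub{Filtrations.}
Fix $t\in\frt$ and put $g=\exp t$. Every component of $X^g$ meets $X^T$. For $a\in\bR$, let $X^{g,a}$ be the union of the
components containing some $p$ with $\mu^t(p)\equiv a\pmod\bZ$. By \eqref{mono}, $\mu(p)$ is, up to a universal sign, the weight
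of $\det TX$ at $p$. So the $X^{g,a}$ are the level sets of the scalar by which $g$ acts on $\det TX|_{X^g}$. They depend only on $g$ and
$a\bmod\bZ$, they partition $X^g$, and they are stable under $Z(g)$.

\begin{proposition}\label{floer}
There are functions $v_t:M\to\bR\cup\{\infty\}$, defining filtrations by graded subspaces $M_t^{\ge a}=\{v_t\ge a\}$ and
$M_t^{>a}=\{v_t>a\}$, with the following properties.
\begin{enumerate}[label=(\alph*)]\itemsep0ex
\item $v_0$ is the order in $q$, and $|v_t(m)-v_{t'}(m)|\le\max_X|\mu^{t-t'}|$ for $m\neq0$.
\item $v_t(b*m)\ge v_0(b)+v_t(m)$.
\item $\gr_t^aM:=M_t^{\ge a}/M_t^{>a}$ is isomorphic to $H^*_T(X^{g,a})$ as an $H^*_T(X)$-module, with an even degree shift
on each component. The map $q:\gr^a_t\to\gr_t^{a+1}$ becomes the identity.
\item $v_{wt}(wm)=v_t(m)$ for $w\in\tW$. In terms of (c), $W$ acts geometrically, and
$S_\lambda:\gr_t^a\to\gr^a_{t+\lambda}$ is the identity.
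\end{enumerate}
\end{proposition}

\begin{proof}
Work first over a fixed $B=E/T$, and write $F_B=F\times_TE$. Choose a connection on $E\to B$ and a Morse--Smale flow on $B$.
The family Floer differential of $\mu^t$ counts flow lines in $B$ together with Floer trajectories in the fiber, which is
trivialized along the flow line by parallel transport. The PSS map identifies its cohomology with $H^*(X_B)[q^\pm]$.
We fix signs so that the differential raises the action, $q$ raises it by $1$, and a constant orbit in $p$ with its
constant cap has action $\mu^t(p)$.

The $1$-periodic orbits are the loops $\theta\mapsto\exp(\theta t)x$ with $x\in X^g$. They are Morse--Bott, because $g$
preserves a metric. Each component contains a constant orbit, so the orbits of action $a$ form a copy of $X^{g,a}$.
The linearized flow is unitary for an invariant almost complex structure. The capping operators can therefore be taken
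complex-linear. This trivializes the orientation local systems canonically and makes the degree shifts even.
The shifts are $2a+O(1)$, because $\deg q=2$.

Parallel transport preserves $\mu^t$, so the energy of a trajectory equals its gain in action. Trajectories of energy zero are
stationary in the fiber, and they give the Morse differential of $(X^{g,a})_B$. The action spectral sequence thus reads
\[
\bigoplus\nolimits_{a\in\bR}H^*\big((X^{g,a})_B\big)\ \Longrightarrow\ H^*(X_B)[q^\pm].
\]
By \S\ref{classical}.a, both sides have rank $\dim H^*(B)\cdot\dim H^*(X^T)$ over $\bC[q^\pm]$. Graded modules over this ring
are free, so the sequence collapses. Let $v_t$ be the resulting filtration level.

Quantum multiplication by a class on $X_B$ counts the same trajectories, now parametrized, with a constraint at
$(0,0)\in\bR\times S^1$. It does not lower the action, and its zero-energy part is the cup product. This proves (b) and (c).
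For $t=0$, the PSS map is the identity to leading order, so $v_0$ is the order in $q$. The inequality in (a) is the energy estimate for
continuation along an arbitrarily small perturbation of the linear homotopy.

An element of $N(T)$ representing $w$ carries all data for $t$ to data for $wt$. Pointwise multiplication by the loop
$\lambda$ carries data for $t$ to data for $t+\lambda$. Its action-preserving lift induces multiplication by $S_\lambda$
\cite{sei}. It fixes the starting point of each orbit and respects complex orientations, so it is the identity on
graded pieces. This proves (d).

Finally, fix a degree and a lower bound on $a$. Only finitely many $a$, and finitely many cohomological degrees of $(X^{g,a})_B$,
then contribute. That part of the filtration stabilizes as $E$ grows. The bound in (a) is independent of $E$,
so the stable filtrations are filtrations of $M$.
\end{proof}

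These formal properties determine the dependence on $t$ completely.

\begin{lemma}\label{linear}
There are functions $n_p:M\to\bZ\cup\{\infty\}$, one for each component $p$ of $X^T$, such that
\[
v_t(m)=\min_p\big(n_p(m)+\mu^t(p)\big).
\]
If $v_t(m)\ge a$, the class of $m$ in $H_T^*(X^{g,a})$ is non-zero on exactly those $p$ with $n_p(m)+\mu^t(p)=a$.
\end{lemma}
\begin{proof}
Each $\gr^a_tM$ is torsion-free over $R$, so $v_t$ extends to $M\otimes_R\Bbbk$. As $v_t-v_0$ is bounded, it extends further to the
completion $H_T^*(X)\otimes_R\Bbbk(\!(q)\!)$. Properties (a) and (b) of Proposition~\ref{floer} persist, and $\gr_t^a$ becomes
$\bigoplus_{p\subset X^{g,a}}H^*(p)\otimes\Bbbk$.

The idempotents $1_p\in H^*_T(X)\otimes_R\Bbbk$ lift $q$-adically to orthogonal idempotents $e_p$ for the quantum product, with sum $1$.
By (b), $v_t(m)=\min_pv_t(e_pm)$. If $e_pm\neq0$, its leading term for $v_t$ is fixed by $1_p$. By (c), this forces
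$v_t(e_pm)\in\mu^t(p)+\bZ$. By (a), the integer $n_p(m)=v_t(e_pm)-\mu^t(p)$ is continuous in $t$, hence constant.
The last assertion holds because the class of $e_pm$ in $\gr^a_t$ is the $p$-component of the class of $m$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Here is the picture behind the additive statement. If the leading term of $m$ is supported where $\mu^\xi>0$,
Lemma~\ref{linear} shows that moving $t$ in the direction $\xi$ raises the level of $m$. In a fixed degree, levels are
bounded above. So only those leading terms count which cannot be raised in this way, and they should be the ones
seen on $\mu^{-1}(0)$. We now make this precise.

\sub{The local computation.}
Let $Z\subset G$ be a closed subgroup containing $T$, possibly disconnected, with Lie algebra $\frz$ and Weyl group
$W_Z=N_Z(T)/T$. Let $\chi$ be the orientation character of $\frz$, viewed as a character of $Z$ or of $W_Z$.
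For a compact Hamiltonian $T$-manifold $F$, let $\cK(F)$ be the subsheaf of the constant sheaf $H^*_T(F)$ on $\frt$ with stalks
\[
\cK(F)_\xi=\{c:\ c|_p=0\text{ whenever }\mu^\xi(p)\le-1\}=H^*_T\big(F,\{\mu^\xi\le-1\}\big).
\]

\begin{lemma}\label{local}
Let $F$ be a compact Hamiltonian $Z$-manifold, with $Z$ acting locally freely on $F_0=\mu^{-1}(0)$. Then
$E^i:=\big(H^i(\frt;\cK(F))\otimes\chi\big)^{W_Z}$ vanishes for $i\ne r$, and $E^r\cong H^*(F_0/Z)$ up to an even degree shift.
\end{lemma}
\begin{proof}
The set $U=\{(x,\xi)\in F\times\frz:\mu^\xi(x)\le-1\}$ is a bundle of half-spaces over $F\setminus F_0$. The normal bundle of
$F_0$ is $\frz^*$, so the Thom isomorphism gives
\[
H_Z^*(F\times\frz,U;\chi)=H^*_Z(F,F\setminus F_0;\chi)=H^{*-\dim Z}(F_0/Z).
\]
Now project to $\frz/Z=\frt/W_Z$. At $\xi\in\frt$, the Leray sheaf has stalk $H^*_{Z_\xi}(F,\{\mu^\xi\le-1\};\chi)$. Restriction to $T$
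identifies this with the invariants in $\cK(F)_\xi\otimes\chi$ of the stabilizer of $\xi$ in $W_Z$. We obtain a spectral
sequence of $R^W$-modules, whose second page has columns $E^i$ and whose abutment is finite-dimensional. Since $\dim Z-r$ is even,
it remains to show that only the column $i=r$ can be non-zero.

\emph{The support of $E^i$ has dimension at most $r-i$.} After localizing at $\zeta\in\frt_\bC$, the sheaf $\cK(F)$ becomes the sum
of the $\cK(C)$ over the components $C$ of $F^\zeta$. Let $\frh\subset\frt$ be the subalgebra acting trivially on $C$.
Then $\zeta\in\frh_\bC$, only finitely many $\frh$ occur, and $\mu|_\frh$ is constant on $C$.
\begin{itemize}\itemsep0ex
\item If this constant is zero, $\cK(C)$ is pulled back from $\frt/\frh$. It has no cohomology above degree $r-\dim\frh$.
\item Otherwise, choose $\eta\in\frh$ with $\mu^\eta=1$ on $C$. On each line parallel to $\eta$, $\cK(C)$ is a finite
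extension of constant sheaves on open half-lines, extended by zero. These are acyclic, and their end-points vary continuously
with the line. So $\cK(C)$ is acyclic.
\end{itemize}
Thus $H^i(\frt;\cK(F))$ is supported on the spaces $\frh_\bC$ with $\dim\frh\le r-i$, as claimed.

Let $\frp\subset R^W$ be a minimal prime in the support of $\bigoplus E^i$, and let $\ell$ be its height. We have just shown that
$E^i_\frp=0$ for $i>\ell$. On the other hand, $\cK(F)$ is constructible for a finite hyperplane arrangement and has free stalks.
Cellular cochains on a large invariant polytope therefore compute the $E^i$ from a bounded complex of finitely generated projective
$R^W$-modules in degrees $\ge0$. At $\frp$, this complex has cohomology of finite length over a regular local ring of dimension
$\ell$. Such a complex is exact in degrees $i<\ell$, by the acyclicity lemma \cite{ps}.

The localized spectral sequence thus has a single non-zero column, $i=\ell$. So $\frp$ lies in the support of the abutment.
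This forces $\frp$ to be the maximal graded ideal, and $\ell=r$.
\end{proof}

The character $\chi$ will be supplied by the sign in \eqref{sign}.

\begin{lemma}\label{signs}
Let $Z=Z(\exp t)$ and $w\in W_Z$. Then $\chi(w)=(-1)^{\langle2\rho|t-wt\rangle}$.
\end{lemma}
\begin{proof}
As $G$ is connected, $\chi$ is also the orientation character of $\frg/\frz$. This is the sum of the root planes with
$\alpha(t)\notin\bZ$. The roots $\pm\alpha$ orient their plane oppositely, and exactly one of $\lfloor\pm\alpha(t)\rfloor$ is even.
Using that root for each plane defines an orientation $o_t$, and $w$ carries $o_t$ to $o_{wt}$. These two differ by the parity
of $\sum\alpha(t-wt)$, summed over the positive roots outside $\frz$. The positive roots of $\frz$ would add an even number to this sum,
since they are integral on $t$ and $w$ permutes them up to sign.
\end{proof}

\sub{The additive statement.}\label{additive}
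Assume that $G$ acts locally freely on $\mu^{-1}(0)$. By Lemma~\ref{abel}, we must compute $M_\sgn$. Everything in this
subsection is graded by the degree in $M$, and we argue in one degree $d$ at a time.

Let $\cM$ be the subsheaf of the constant sheaf $M$ on $\frt\times\bR$ with stalk $M_t^{>a}$ at $(t,a)$.
By Lemma~\ref{linear}, it is constructible for the hyperplanes $a-\mu^t(p)\in\bZ$. It is $\tW$-equivariant, so it descends to a
$W$-equivariant sheaf on $T\times\bR$. Write $\cM_a$ for its restriction to $T\times\{a\}$, and put
\[
h^i(a)=H^i(T;\cM_a)^W .
\]

\emph{The two ends.} A non-zero class of degree $d$ has $v_0\le d/2$. By Proposition~\ref{floer}.a, $v_t$ is then uniformly bounded
above for $t$ in a fundamental domain of $\Lambda$. The $s_\lambda$ have degree zero, so Proposition~\ref{floer}.d gives the same bound
for all $t$. Hence $\cM_a=0$ for $a\gg0$. As $a\to-\infty$, the $\cM_a$ exhaust the local system on $T$ defined by the
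$\Lambda$-module $M$. By compactness and Poincar\'e duality,
\[
\varinjlim_{a\to-\infty}h^r(a)=H^r(T;M)^W=M_\sgn.
\]

\emph{Crossing a level.} The direct image of $\cM$ on $\bR$ is constructible \cite[Ch.~VIII]{ks}, so the $h^i(a)$ are locally
constant off a discrete set. Since $\cM_a=\bigcup_{b>a}\cM_b$, we have $h^i(a+\epsilon)\cong h^i(a)$ for small $\epsilon>0$.
On the other side, let $j$ be the inclusion of $T\times(-\infty,a)$, and let $\Phi$ be the cone of
$\cM_a\to(Rj_*j^*\cM)|_{T\times\{a\}}$. Proper base change gives an exact sequence
\begin{equation}\label{les}
\cdots\to h^i(a)\to h^i(a-\epsilon)\to H^i(T;\Phi)^W\to h^{i+1}(a)\to\cdots
\end{equation}

We compute the stalk of $\Phi$ at $g=\exp t$. By Lemma~\ref{linear}, near $(t,a)$ the sheaf $\cM$ lies between the constant
sheaves $M_t^{>a}$ and $M_t^{\ge a}$. A constant sheaf contributes nothing to $\Phi$, so we may divide by $M_t^{>a}$. The quotient
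vanishes at $(t,a)$. Its stalk at $(t+\xi,a-\epsilon)$ consists, by the same lemma, of the classes in $H_T^*(X^{g,a})$ vanishing on
every $p$ with $\mu^\xi(p)\le-\epsilon$. On a small half-ball $\epsilon>0$, it is thus the pull-back of $\cK(X^{g,a})$ under
$(\xi,\epsilon)\mapsto\xi/\epsilon$, which is a trivial interval bundle over $\frt$. Hence
\[
H^i(\Phi_g)=H^i\big(\frt;\cK(X^{g,a})\big).
\]
The stabilizer of $g$ in $W$ is $W_{Z(g)}$. An element $w$ of it acts on this stalk through the element $(t-wt)w\in\tW$ fixing $t$.
By Proposition~\ref{floer}.d and Lemma~\ref{signs}, this is the geometric action twisted by $\chi$.

Now push $\Phi$ forward to $T/W$ and take $W$-invariants. Apply Lemma~\ref{local} with $Z=Z(g)$ and $F=X^{g,a}$, noting that
$\mu(X^g)\subset\frz^*$. The stalk at $[g]$ is concentrated in degree $r$, where it is
\[
Q^{g,a}=H^*\Big(\big(X^{g,a}\cap\mu^{-1}(0)\big)/Z(g)\Big).
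\]
Only finitely many conjugacy classes have fixed points in $\mu^{-1}(0)$, so the support is finite. Therefore $H^i(T;\Phi)^W$ is
$\bigoplus_{[g]}Q^{g,a}$ for $i=r$, and zero otherwise.

\emph{Conclusion.} Descending from $a\gg0$ in \eqref{les}, we find that $h^i(a)=0$ for $i\neq r$. The $h^r(a)$ then form an
exhaustive filtration of $M_\sgn$ with graded pieces $\bigoplus_{[g]}Q^{g,a}$. Multiplication by $q$ identifies the pieces at $a$ and
$a+1$, and the pieces with $0\le a<1$ add up to $H^*(IY)$. All degree shifts were even, so they are absorbed by powers of $q$. This proves
\begin{equation}\label{count}
M_G/\fra M_G\cong H^*(IY)[q^\pm].
\end{equation}

\begin{remark}\label{needsign}
With $S_\lambda$ in place of $s_\lambda$, the same proof gives the cohomology of $IY$ with coefficients in the characters $\chi$.
This can be smaller. The quintic del Pezzo threefold is the closure of the orbit of the octahedral binary sextic \cite{mu}.
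Its reduction by $\mathrm{SO}(3)$ is a point with stabilizer $S_4$. There are five sectors, and $\chi$ is non-trivial on the two
sectors of order $2$. The rank would thus be $3$ instead of $5$.
\end{remark}

\sub{Formality.}\label{strict}
Here we follow \cite{pt}. The groups $\mathrm{Tor}_i^{A_G}(M_G,R^W)$ are graded $\bC[q^\pm]$-modules, hence free. So we may test
their vanishing on $N=M_G/(q-1)$. The variety $\mathrm{Spec}\,A_G$ is smooth of dimension $2r$ \cite[Thm.~2.12]{bfm}, and the unit section
is smooth of dimension $r$. Thus $\fra$ is locally generated by a regular sequence of length $r$. The module $N$ is finite and free over
the polynomial subring $R^W\subset A_G$, so it is Cohen--Macaulay of dimension $r$ at each closed point of its support.
By \eqref{count}, $N/\fra N$ is finite-dimensional. The local generators of $\fra$ are therefore a system of parameters for $N$,
hence an $N$-regular sequence, and the higher Koszul homology vanishes. This completes the proof of (iv). \qed

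\sub{The bimodule.}\label{bimodule}
Assume now that $G$ acts freely on $L=\mu^{-1}(0)$. Embed $L$ as an invariant Lagrangian in $P=X\times Y^-$, where $Y^-$ has
the opposite symplectic form.

The isomorphism $TX|_L\cong TY\oplus\frg_\bC$ gives $[\omega_Y]=c_1(Y)$, so \eqref{mono} holds for $P$. Restriction from $H^*_G(P)$ to
$H_G^*(L)=H^*(Y)$ is onto, so $H^2_G(P,L)$ injects into $H^2_G(P)$. It follows that the equivariant Maslov class of $L$ is
$2[\omega_P-\mu]$. In particular, $L$ is monotone.

The oriented $G$-bundle $V=TY\oplus\frg$ on $P$ restricts to $TL$. So Maslov indices are even, and $L$ has an equivariant
relative spin structure, which orients the moduli spaces. With these orientations, a closed curve $\sigma$ in $P$ must be
counted with the extra sign $(-1)^{\langle w_2(V),\sigma\rangle}$ \cite[Ch.~8]{fooo}. On spheres in a fiber, this sign is
$(-1)^{\langle c_1(Y),\sigma\rangle}$. Conjugating the almost complex structure of $Y$ changes its quantum product by the same sign.
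The resulting quantum cohomology of $P$ is thus $QH^*_\Gamma(X)\otimes QH^*(Y)$, for $\Gamma=G$ or $T$.

We work over $\bC[q]$ until further notice. Monotone Floer theory, in the family over $B$, gives a non-negatively graded complex of
free $\bC[q]$-modules for the pair $(L,L)$. Counting strips with an interior constraint makes its cohomology a module over the
quantum cohomology of $P$. Setting $q=0$ leaves the Morse complex of $L\times_\Gamma E$, with the cup product action.
In each degree, the cohomology therefore stabilizes as $E$ grows, to a module $HF_\Gamma$. Restriction
$HF_G\to HF_T$ respects the module structures. After inverting $q$, $HF_G$ is the bimodule of (ii).

Consider the exact sequence
\[
\cdots\to HF_\Gamma^{*-2}\xrightarrow{\ q\ }HF^*_\Gamma\to H^*_\Gamma(L)\to HF_\Gamma^{*-1}\to\cdots
\]
The class $1\in H^0_\Gamma(L)$ has a unique lift $1_L$, for degree reasons. It generates $H^*_\Gamma(L)$ over
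$H^*(B\Gamma)\otimes H^*(Y)$, so $HF_\Gamma\to H^*_\Gamma(L)$ is onto. Hence $q$ is injective and $HF_\Gamma/q=H^*(L/\Gamma)$.
For $\Gamma=G$, the map $QH^*(Y)\to HF_G$, $y\mapsto1_L\cdot y$, is an isomorphism modulo $q$, and so an isomorphism. The rule
\[
b\cdot1_L=1_L\cdot\kappa(b)
\]
now defines an algebra map $\kappa:QH^*_G(X)\to QH^*(Y)$. Modulo $q$ it is the Kirwan map, so it is onto, by induction on the degree.

\sub{Multiplication.}
From here on, $q$ is inverted again.

\begin{lemma}\label{unit}
Each $s_\lambda$ acts as the identity on $HF_T[q^{-1}]$.
\end{lemma}
\begin{proof}
On a section of the $P$-bundle over $S^2$ defined by $\lambda$, the summand $\frg$ of $V$ pulls back to
$\frt\oplus\bigoplus_{\alpha>0}\mathscr{O}(\alpha(\lambda))$, whose $w_2$ is $\langle2\rho|\lambda\rangle$. With the signs of \S\ref{bimodule},
the Seidel class of $P$ is therefore $s_\lambda\otimes1$.

Glue this sphere to the interior marked point of the strip. The action of $s_\lambda$ becomes a count of holomorphic sections
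of the $P$-bundle associated to a principal $T$-bundle with connection on the strip, trivialized over the two ends.
The boundary condition is the associated $L$-bundle. As $L$ is $T$-invariant, this condition needs no trivialization along
the boundary, and every $T$-connection preserves it. The powers of $q$ and the signs are determined by the equivariant Maslov
class and by $V$, so they need no trivialization either.

Relative to the ends alone, every $T$-bundle on the strip is trivial. Deforming the connection linearly to the trivial one gives
a chain homotopy from our operator to the identity. Along the deformation, the energy of a section differs from its exponent
of $q$ by the integral of $\mu$ against the curvature. This is bounded by an integer $n$ independent of $B$. After multiplication
by $q^n$, the homotopy is thus defined over $\bC[q]$ for every $B$, and the identity $q^ns_\lambda=q^n$ passes to $HF_T$.
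\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.iii]
Let $b\in\fra M_G$. By Lemma~\ref{abel}, $\Delta b$ vanishes in $M_\sgn$. As $\Delta b$ is already anti-invariant under $W$,
it lies in $\sum_\lambda(s_\lambda-1)M$. Lemma~\ref{unit} then gives
\[
0=\Delta b\cdot1_L=\Delta\cdot1_L\cdot\kappa(b)\quad\text{in }HF_T[q^{-1}].
\]
The map $y\mapsto\Delta\cdot1_L\cdot y$ is injective. Indeed, modulo $q$ it is multiplication by $\Delta$ from $H^*(Y)$ to $H^*(L/T)$,
and integration over the fibers $G/T$ returns $\pm|W|\,y$. So $\kappa(b)=0$.

Thus $\kappa$ induces a surjective map of graded algebras $M_G/\fra M_G\to QH^*(Y)$. By \eqref{count}, with $IY=Y$, the two sides
have the same finite dimension in each degree. The map is therefore an isomorphism. Strictness was proved in \S\ref{strict}.
\end{proof}

\end{document}
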